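\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Universal coupling in thin waveguides]{Universal coupling in the singular limit of thin quantum waveguides filled with a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing Gross--Pitaevskii equation in a junction of $n$ thin waveguides with Dirichlet walls, at the energy of the first transverse mode. For the linear equation the edges decouple in the zero width limit unless the junction has a threshold resonance. We prove that repulsion removes the need for a resonance. If the junction has a bound state, as every bent strip does, the dynamics near the ground state converges to the cubic Schr\"odinger equation on a star graph, with a vertex condition that couples the edges and contains no parameter. The wave function diverges like $\sqrt2\,e^{i\theta(t)}/x$, with the same phase on all edges, and the currents add up to zero. We prove that this limit problem is globally well posed. Weak waves are transmitted into each of the other edges with probability $2/n^2$, so every bend becomes a balanced beam splitter.
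\end{abstract}

\maketitle

\section{Introduction}

Electrons in molecules and wires, and cold atoms in branched traps, move in regions that are much longer than they are wide. Since \cite{RS} such regions have been modelled by graphs. The model needs a condition at each vertex, and the natural way to find it is to let the width of the region tend to zero.

For Neumann walls this procedure gives the Kirchhoff condition whatever the shape of the junction \cite{KZ,RuS}, and other couplings can be produced by adding scaled potentials and modifying the network \cite{EP}. A confined quantum particle, however, is described by Dirichlet walls, and there the outcome is very different. Post \cite{Po} showed that narrow junctions decouple the edges. Albeverio, Cacciapuoti and Finco \cite{ACF} found the first nontrivial coupling, for a collapsing bent strip whose curvature produces a zero energy resonance; see also \cite{CE}. Molchanov and Vainberg \cite{MV} and Grieser \cite{Gr} then identified the limit for an arbitrary junction in terms of its scattering matrix at the threshold. In the linear theory the edges are thus coupled only if the geometry is tuned to a resonance, and the coupling depends on the junction in a transcendental way.

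The paper \cite{ACF} asks which couplings are physically feasible, which geometric quantities determine them, and whether the dynamics converges. Noja \cite{No} poses the corresponding problem for the nonlinear Schr\"odinger equation, the basic model of a condensate in a branched trap. Kirchhoff limits have been obtained for stationary nonlinear problems \cite{Ko,Sh}, and the time dependent Neumann problem has been studied numerically \cite{UG}.

We answer these questions for a repulsive condensate near its ground state at the threshold energy. Our only assumption on the junction is that its Laplacian has a bound state below the threshold. This is an open condition, and it holds for all bent strips and for the tubular neighbourhoods of all planar stars other than a line. In the linear theory the bound states escape to $-\infty$ and leave no trace in the limit. A condensate fills them until its chemical potential reaches the threshold. It then has a tail of order $1/x$ in each waveguide, and these tails lock the phases of the edges together.

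Theorem \ref{main} states that the dynamics converges in the energy norm, on every bounded time interval, to the cubic Schr\"odinger equation on a star graph with the vertex condition
\begin{equation}\label{vertex}
\psi_j(t,x)\sim\frac{\sqrt2\,e^{i\theta(t)}}{x}\quad(x\to0),\qquad
\sum_{j=1}^n\lim_{x\to0}\Im\big(\overline{\psi_j}\,\psi_j'\big)=0 .
\end{equation}
The phase $\theta(t)$ is an unknown of the problem. The limit depends on the junction only through the number of edges, and it always couples them. As far as we know, \eqref{vertex} has not been considered before. It does not come from a self-adjoint extension of the Laplacian, and $\psi$ is not square integrable. The main analytic difficulty is the uniqueness of finite energy solutions.

The saturation of a bend or a crossing at a critical number of atoms is known from the work of Leboeuf and Pavloff \cite{LP} and of Markowsky and Schopohl \cite{MS}; for mass thresholds on graphs see \cite{DGS}. The insensitivity of low energy phonons to a barrier, called anomalous tunnelling, was described in \cite{KKM}. Our proof borrows the comparison argument of Keller \cite{Ke} and Osserman, the splitting of the energy around a positive solution \cite{LM}, and the local smoothing effect for the free Schr\"odinger equation \cite{KPV}. The intertwining operators that we use are modelled on the squared eigenfunctions of the Zakharov--Shabat problem \cite{Ka}.

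Section \ref{s2} describes the model and states the theorem, which is proved in section \ref{s3}. In section \ref{s4} we compute the scattering matrix of the vertex. Section \ref{s5} gives examples.

\section{Main theorem}\label{s2}

Let $d\in\{2,3\}$ and let $\Sigma\subset\R^{d-1}$ be a bounded connected open set with smooth boundary. Let $\lambda$ be its first Dirichlet eigenvalue and $\phi>0$ the normalized eigenfunction.

A \emph{junction} is a connected open set $\Omega\subset\R^d$ with the following properties. It contains $n\ge2$ disjoint congruent copies of $(-1,\infty)\times\Sigma$, with coordinates $(x,s)$, whose lateral surfaces lie in $\partial\Omega$. The parts $x\ge0$ of these cylinders are the \emph{leads}, and the rest of $\Omega$ is a bounded set $K$, the \emph{core}. No regularity of the core is required. The junction is \emph{binding} if
\[
\inf\sigma(-\Delta^D_\Omega)<\lambda .
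\]

For $0<\ve\le1$ put $\Omega_\ve=\ve\Omega$ and $K_\ve=\ve K$. We write a point of a lead of $\Omega_\ve$ as $(x,\ve s)$ with $s\in\Sigma$. Integrals over $\Omega_\ve$ are taken with respect to $\ve^{1-d}$ times Lebesgue measure, which is $dx\,ds$ on the leads. The symbol $\|\cdot\|$ always denotes an $L^2$ norm. We consider
\begin{equation}\label{GP}
i\partial_t\psi=-\Delta\psi-\lambda\ve^{-2}\psi+g|\psi|^2\psi,\qquad \psi(t)\in H^1_0(\Omega_\ve).
\end{equation}
Any $g>0$ can be obtained by multiplying $\psi$ by a constant, and we choose $g=(\int_\Sigma\phi^4)^{-1}$. The energy is
\[
\FF_\ve(\psi)=\int|\nabla\psi|^2-\lambda\ve^{-2}|\psi|^2+\tfrac g2|\psi|^4 .
\]
A solution of \eqref{GP} is a weakly continuous map $\R\to H^1_0(\Omega_\ve)$ that satisfies the equation in $H^{-1}$, conserves $\|\psi\|$, and has $\FF_\ve(\psi(t))\le\FF_\ve(\psi(0))$. Solutions exist for all initial data \cite[Chapter 3]{Ca}. We do not need their uniqueness.

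Throughout the paper
\[
U(x)=\sqrt2/x,\qquad\text{so that}\quad U''=U^3 .
\]

\begin{proposition}\label{ground}
If $\Omega$ is binding, $\FF_1$ has a positive minimizer $u$ on $H^1_0(\Omega)$, unique up to a phase. It is bounded, and $u\le C/(1+x)$ on the leads. The function $u_\ve=\ve^{-1}u(\cdot/\ve)$ minimizes $\FF_\ve$. On each lead and for all $0<\delta<R$, $p<\infty$, we have $u_\ve\to U\phi$ in $L^p((\delta,R)\times\Sigma)$, and $\partial_xu_\ve$ is bounded in $L^2((\delta,\infty)\times\Sigma)$.
\end{proposition}

We now define the limit problem. Functions on the star graph are $n$-tuples of functions on $(0,\infty)$, and integrals include the sum over the edges. We write $H^1_0=H^1_0(0,\infty)^n$, and we use $U$ also for $(U,\dots,U)$. By Hardy's inequality, $\|U\eta\|$ and $\int U|\eta|$ are bounded by $C\|\eta\|_{H^1}$ for $\eta\in H^1_0$. The phase space is
\[
\XX=\{\psi=e^{i\theta}(U+\eta):\ \theta\in\R,\ \eta\in H^1_0\}.
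\]
The function $\psi$ determines $e^{i\theta}=\lim_{x\to0}\psi/U$ and $\eta$. With $\rho=|\psi|^2-U^2=2U\Re\eta+|\eta|^2$, the renormalized mass and energy are
\[
M(\psi)=\int\rho,\qquad E(\psi)=h(\eta)+\tfrac12\|\rho\|^2,\qquad h(\eta)=\int|\eta'|^2+U^2|\eta|^2 .
\]
A \emph{solution of the limit problem} is a map $t\mapsto e^{i\theta(t)}(U+\eta(t))\in\XX$, with $\theta$ continuous and $\eta$ weakly continuous in $H^1_0$, such that
\begin{equation}\label{limit}
i\partial_t\psi=-\psi''+|\psi|^2\psi\ \text{ on each open edge},\qquad M(\psi(t))\ \text{is constant}.
\end{equation}
The equation is meant in the sense of distributions. For regular solutions $dM/dt$ is twice the sum in \eqref{vertex}, so the conservation of $M$ is the weak form of the balance of currents.

To compare the two problems let $J\eta$ be equal to $\eta_j(x)\phi(s)$ on the $j$-th lead and to $0$ on $K_\ve$. Let $Pv=\int_\Sigma v\phi\,ds$ on each lead. For $v\in H^1_0(\Omega_\ve)$ put
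\[
[v]_\ve^2=\int_{K_\ve}\big(|\nabla v|^2+\ve^{-2}|v|^2\big)+\int_{\rm leads}\big(|\nabla v|^2-\lambda\ve^{-2}|v|^2\big),\qquad \|v\|_\ve^2=[v]_\ve^2+\|v\|^2 .
\]
Then $\|J\eta\|_\ve=\|\eta\|_{H^1}$. We write $v_\ve\wto\eta$ if $\|v_\ve\|_\ve$ is bounded and $Pv_\ve\to\eta$ weakly in $H^1(0,\infty)^n$.

\begin{theorem}\label{main}
Let $\psi_0=e^{i\theta_0}(U+\eta_0)\in\XX$.

1) The limit problem has exactly one solution $\psi=e^{i\theta}(U+\eta)$ with $\psi(0)=\psi_0$, and it is defined for all $t\in\R$. It satisfies $\eta\in C(\R;H^1_0)$ and $\theta\in H^1_{\rm loc}(\R)$, and it conserves $E$. The map $\eta_0\mapsto\eta(t)$ is Lipschitz on bounded sets, locally uniformly in $t$.

2) Let $\Omega$ be a binding junction and let $\psi_\ve$ solve \eqref{GP} with $\psi_\ve(0)=e^{i\theta_0}(u_\ve+v_\ve^0)$, where $v^0_\ve\wto\eta_0$. Then $\psi_\ve(t)=e^{i\theta_\ve(t)}(u_\ve+v_\ve(t))$, where $e^{i\theta_\ve}\to e^{i\theta}$ locally uniformly and $v_\ve(t)\wto\eta(t)$ for every $t$.

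3) If moreover $\|v^0_\ve-J\eta_0\|_\ve\to0$, then for every $T>0$
\[
\lim_{\ve\to0}\ \sup_{|t|\le T}\|v_\ve(t)-J\eta(t)\|_\ve=0 .
\]
\end{theorem}

The hypothesis in 2) is the natural one. By lemma \ref{coer} below, up to phases and subsequences it covers all initial data whose energy and mass differ from those of $u_\ve$ by a bounded amount. The mass of $u_\ve$ itself is of order $1/\ve$, and it concentrates at the vertex.

\section{Proof of Theorem \ref{main}}\label{s3}

We first prove proposition \ref{ground} and three lemmas which give convergence along subsequences. Four further lemmas give the uniqueness of the limit.

\begin{proof}[Proof of proposition \ref{ground}]
Cut the leads of $\Omega$ at $x=R$, and let $u^R\ge0$ minimize $\FF_1$ over the functions in $H^1_0$ of the remaining bounded set. It solves
\begin{equation}\label{stat}
-\Delta u-\lambda u+gu^3=0,
\end{equation}
so $u^R\le(\lambda/g)^{1/2}$. Since $\Omega$ is binding, $\frac g2\int(u^R)^4=-\FF_1(u^R)\ge c>0$ for large $R$. On a lead, $\nu(x)=\int_\Sigma(u^R)^2ds$ satisfies
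\[
\nu''\ge2\int_\Sigma\big(|\nabla_su^R|^2-\lambda(u^R)^2+g(u^R)^4\big)ds\ge2g|\Sigma|^{-1}\nu^2,\qquad\nu(R)=0 .
\]
Comparison with the solution $3|\Sigma|/(gx^2)$ gives $\nu\le Cx^{-2}$. Hence $u^R$ is bounded in $H^1_0(\Omega)$ and has uniformly small tails in $L^4$. A weak limit $u$ is a nonzero solution of \eqref{stat}, and it is positive by the maximum principle. The local bound for subsolutions of $-\Delta u\le\lambda u$ turns the estimate on $\nu$ into $u\le C/(1+x)$.

Define
\[
h_\ve(v)=\int|\nabla v|^2-\lambda\ve^{-2}|v|^2+gu_\ve^2|v|^2 .
\]
By \eqref{stat} the associated sesquilinear form satisfies $h_\ve(u_\ve,\cdot)=0$. Also
\begin{equation}\label{gsr}
h_\ve(v)\ge\int u_\ve^2|\nabla(v/u_\ve)|^2,
\end{equation}
since equality holds on $C_0^\infty$ and Fatou's lemma applies. With $\rho_\ve=|\psi|^2-u_\ve^2$ we have
\begin{equation}\label{split}
E_\ve(\psi):=\FF_\ve(\psi)-\FF_\ve(u_\ve)=h_\ve(\psi)+\tfrac g2\|\rho_\ve\|^2 .
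\end{equation}
Thus $u_\ve$ is the minimizer, up to a phase.

By Hopf's lemma $u(1,s)\ge A\phi(s)$ for some $A>0$. If $A$ is small, $A\phi/x$ is a subsolution of \eqref{stat} for $x>1$. Test the difference of the two relations with $(A\phi/x-u)_+$ and use $-\Delta_s\ge\lambda$. This gives $u\ge A\phi/x$ for $x>1$. Therefore $A\phi/x\le u_\ve\le C/x$ for $x>\ve$.

Testing the equation for $u_\ve$ with $\chi(x)^2u_\ve$, where $\chi$ vanishes near $0$, shows that $\partial_xu_\ve$ and $\ve^{-1}(u_\ve-\phi Pu_\ve)$ are bounded in $L^2(x>\delta)$. So every sequence has a subsequence along which $u_\ve\to V(x)\phi(s)$ in $L^p((\delta,R)\times\Sigma)$. Projecting the equation on $\phi$ gives $V''=V^3$, and $A/x\le V\le C/x$. The decay at infinity forces $V=\sqrt2/(x+x_0)$, and the lower bound forces $x_0=0$.
\end{proof}

We put $M_\ve(\psi)=\int\rho_\ve$. Constants are independent of $\ve$.

\begin{lemma}\label{coer}
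a) For $v\in H^1_0(\Omega_\ve)$,
\[
h_\ve(v)+\|u_\ve v\|^2\le C[v]_\ve^2,\qquad \|v-\phi Pv\|^2_{L^2(\rm leads)}+\ve|Pv(0)|^2\le C\ve^2[v]_\ve^2 .
\]
The norms of $v$ in $L^4(\Omega_\ve)$ and in $H^1(\R_+\times\Sigma)$, in the variables $(x,s)$, are at most $C\|v\|_\ve$.

b) Given $\psi\in H^1_0(\Omega_\ve)$, write $\psi=e^{i\theta}(u_\ve+v)$ with $\theta$ chosen so that $\int_{K_\ve}u_\ve e^{-i\theta}\psi\ge0$. Then for every $\zeta\in H^1_0(\Omega_\ve)$ vanishing on $K_\ve$
\begin{equation}\label{coer1}
[v-\zeta]_\ve^2\le C\Big(h_\ve(v-\zeta)+\int_{K_\ve}\rho_\ve^2\Big).
\end{equation}
Moreover $\|v\|_\ve^2\le C(E_\ve(\psi)+|M_\ve(\psi)|)$.
\end{lemma}

We call the decomposition in b) \emph{normalized}.

\begin{proof}
The substitution $v\mapsto\ve^{-1}v(\cdot/\ve)$ multiplies $[v]^2$, $h(v)$, $\|uv\|^2$, $\|v\|_{L^4}^4$ and $\|\rho\|^2$ by $\ve^{-3}$. So the displayed inequalities need only be proved for $\ve=1$.

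a) On the leads $[v]_1^2$ controls $\|\partial_xv\|^2$ and, by the spectral gap above $\lambda$, also $\|v-\phi Pv\|^2$. It controls $\|v(0,\cdot)\|^2$ by the trace theorem on $(-1,0)\times\Sigma\subset K$. Hardy's inequality and $u\le C/(1+x)$ now give the bound on $\|uv\|$, and hence on $h_1$.

For general $\ve$ we have $\|\nabla_sv\|^2\le\lambda\|v\|^2+\ve^2[v]_\ve^2$ on the leads, which gives the bounds there. On the core, Sobolev's inequality applied to a cut-off of $v$ gives, after scaling, $\int_{K_\ve}|v|^4\le C\ve^3[v]_\ve^4$.

b) We claim that $[v]_1^2\le Ch_1(v)$ if $\int_Kuv=0$. Otherwise there are such $v_k$ with $[v_k]_1=1$ and $h_1(v_k)\to0$. They are bounded in $H^1$ on bounded sets, so a subsequence converges in $L^2$ on bounded sets. By \eqref{gsr} the limit is a multiple of $u$, and by orthogonality it is zero. Then
\[
[v_k]_1^2\le h_1(v_k)+(\lambda+1)\|v_k\|_{L^2(K)}^2\to0,
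\]
a contradiction.

Now let $c=\int_Kue^{-i\theta}\psi/\int_Ku^2\ge0$ and $v_1=v-\zeta-(c-1)u$. The claim gives $[v_1]_1^2\le Ch_1(v_1)=Ch_1(v-\zeta)$. With norms in $L^2(K)$,
\[
\big|\|\psi\|-c\|u\|\big|\le\|v_1\|,\qquad\big|\|\psi\|-\|u\|\big|\le C\|\rho_1\| .
\]
This bounds $|c-1|$, and \eqref{coer1} follows since $[u]_1<\infty$.

Taking $\zeta=0$ gives $[v]_\ve^2\le CE_\ve(\psi)$. Finally $\|v\|^2=M_\ve(\psi)-2\Re\int u_\ve v$. Splitting the integral at $x=1$ gives $\int u_\ve|v|\le C\|u_\ve v\|+C\|v\|$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{static}
Let $v_\ve\wto\eta$, $\psi_\ve=u_\ve+v_\ve$ and $\psi=U+\eta$. Then $\eta\in H^1_0$ and $\psi_\ve\to\psi\phi$ in $L^4((\delta,R)\times\Sigma)$. The functions $\rho_\ve$ are bounded in $L^2$ and converge weakly on the leads to $\rho\phi^2$. With $\rho\phi^2$ extended by zero to $K_\ve$,
\begin{align}
E_\ve(\psi_\ve)-E(\psi)&=h_\ve(v_\ve-J\eta)+\tfrac g2\|\rho_\ve-\rho\phi^2\|^2+o(1),\label{BL1}\\
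M_\ve(\psi_\ve)-M(\psi)&=\|v_\ve-J\eta\|^2+o(1).\label{BL2}
\end{align}
If $\|v_\ve-J\eta\|_\ve\to0$, then $E_\ve\to E$ and $M_\ve\to M$. Conversely, if the decompositions are normalized, $\limsup E_\ve\le E$ and $M_\ve\to M$, then $\|v_\ve-J\eta\|_\ve\to0$.
\end{lemma}

\begin{proof}
By lemma \ref{coer} a) and Rellich's theorem, $\eta(0)=0$ and $v_\ve\to\eta\phi$ in $L^4$ on bounded parts of the leads. The functions $u_\ve v_\ve$ and $\rho_\ve=2u_\ve\Re v_\ve+|v_\ve|^2$ are bounded in $L^2$, so they converge weakly on the leads to $U\eta\phi^2$ and $\rho\phi^2$. Since $u_\ve\le C/x$, dominated convergence gives $u_\ve J\eta\to U\eta\phi^2$ in $L^2$. Hence $h_\ve(v_\ve,J\eta)$ and $h_\ve(J\eta)$ both tend to $h(\eta)$. As $g\|\rho\phi^2\|^2=\|\rho\|^2$, expanding the squares gives \eqref{BL1}.

The contributions to $\int u_\ve v_\ve$ of $K_\ve\cup\{x<\delta\}$ and of $\{x>R\}$ are $O((\ve+\delta)^{1/2})$ and $O(R^{-1/2})$. So $\int u_\ve v_\ve\to\int U\eta$, which gives \eqref{BL2}.

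If $\|v_\ve-J\eta\|_\ve\to0$, the right sides of \eqref{BL1} and \eqref{BL2} tend to zero by lemma \ref{coer} a). The converse follows from \eqref{coer1} with $\zeta=J\eta$.
\end{proof}

\begin{lemma}\label{compact}
Let $\psi_\ve$ be as in theorem \ref{main}, 2), and let $\psi_\ve(t)=e^{i\theta_\ve(t)}(u_\ve+v_\ve(t))$ be normalized. Every sequence $\ve\to0$ has a subsequence for which there is a solution $\psi=e^{i\theta}(U+\eta)$ of the limit problem with $\psi(0)=\psi_0$ and
\[
e^{i\theta_\ve(t_\ve)}\to e^{i\theta(t)},\qquad v_\ve(t_\ve)\wto\eta(t)\qquad\text{whenever }t_\ve\to t .
\]
\end{lemma}

\begin{proof}
The quantities $E_\ve$ and $M_\ve$ are bounded at $t=0$, hence for all $t$. By lemma \ref{coer}, $\|v_\ve(t)\|_\ve\le C$. Test \eqref{GP} with $J\zeta$, where $\zeta\in C_0^\infty(0,\infty)^n$:
\begin{equation}\label{proj}
i\frac d{dt}\int\bar\zeta\,P\psi_\ve=-\int\bar\zeta''P\psi_\ve+g\int|\psi_\ve|^2\psi_\ve\,J\bar\zeta .
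\end{equation}
The right side is bounded. So along a subsequence $P\psi_\ve(t)$ converges to some $\psi(t)$ as a distribution on the open edges, locally uniformly in $t$.

If $t_\ve\to t$, every limit point $(e^{i\theta},\eta)$ of $(e^{i\theta_\ve(t_\ve)},v_\ve(t_\ve))$ satisfies $\psi(t)=e^{i\theta}(U+\eta)$, by lemma \ref{static}. Since $\psi(t)$ determines this pair, we obtain the asserted convergence. For the same reason $e^{i\theta}$ is continuous and $\eta$ is weakly continuous. Passing to the limit in the time integral of \eqref{proj} gives the differential equation in \eqref{limit}.

For $R\ge1$ let $\chi_R$ be a cut-off equal to $1$ on $K_\ve\cup\{x\le R\}$, with bounded support and $|\chi_R'|\le C/R$. Then
\[
\Big|\frac d{dt}\int\chi_R\rho_\ve\Big|=\Big|2\int\chi_R'\Im(\overline{\psi_\ve}\,\partial_x\psi_\ve)\Big|\le\frac CR .
\]
The core has measure $O(\ve)$ and $\rho_\ve$ is bounded in $L^2$, so $\int\chi_R\rho_\ve\to\int\chi_R\rho$. Letting $\ve\to0$ and then $R\to\infty$ shows that $M(\psi(t))$ is constant.
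\end{proof}

We turn to uniqueness. For $y=a+if$, with $a$ and $f$ real, put
\[
\LL y=-y''+U^2y+2U^2\Re y=L_+a+iL_-f,\qquad L_+=-\partial_x^2+\frac6{x^2},\quad L_-=-\partial_x^2+\frac2{x^2}.
\]
We write $\langle\cdot,\cdot\rangle$ for the real part of the $L^2$ product. The form $Q(y)=\langle\LL y,y\rangle$ is equivalent to $\|y'\|^2$ on $H^1_0$. With $|y|_1=|y'|+|y|/x$ and $\varpi(x)=\min(1,x)^{1/4}$ we define
\[
\|y\|_+=\|y\|+\big\|\varpi^{-1}|y|_1\big\|,\qquad\|F\|_-=\|F\|+\big\|\varpi|F|_1\big\| .
\]
On $H^1_0$ we have $\|y\|_-\le C\|y\|_{H^1}\le C\|y\|_+$. The linear equation to be studied is
\begin{equation}\label{lin}
i\partial_ty=\LL y+\kappa(t)U+F .
\end{equation}
The next lemma is the key estimate. It shows that the equation itself controls $\kappa$, and that energy cannot remain concentrated at the vertex.

\begin{lemma}\label{smooth}
Let $I$ be an open interval with $|I|\le1$. Suppose that \eqref{lin} holds on a half-line, with $y\in L^\infty(I;H^1_0)$, $F\in L^2(I;L^2)$ and a real distribution $\kappa$. Then $\kappa\in L^2(I)$, and $Z(t)=|\kappa(t)|+\|y(t)\|_+$ satisfies
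\[
\|Z\|_{L^2(I)}\le C\big(|I|^{1/6}\|y\|_{L^\infty(I;H^1)}+|I|^{1/3}\|F\|_{L^2(I;L^2)}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the free equation.} The operators
\[
T_+a=a-2\int_x^\infty\frac{a(x')}{x'}dx',\qquad T_-f=f-2x\int_x^\infty\frac{f(x')}{x'^2}dx'
\]
are bounded on $L^2$ and from $H^1_0$ to $H^1$, by Hardy's inequality. Their adjoints map $C_0^\infty(0,\infty)$ into $H^1_0$, so they can be applied to \eqref{lin}. We have $T_-U=0$, and integration by parts gives
\[
T_+L_-f=-f''-\frac{2f'}x=-(T_-f)'',\qquad T_-L_+a=-a''-\frac{2a'}x+\frac{2a}{x^2}=-(T_+a)''
\]
on $C_0^\infty(0,\infty)$. The outer equalities extend to $H^1_0$ by density. Thus $q=q_1+iq_2=T_+a+iT_-f$ satisfies
\[
i\partial_tq+q''=G:=T_-\Re F+iT_+\Im F,\qquad q_2(t,0)=0 .
\]
We recover $y$ from
\begin{equation}\label{inv}
(x^2a)'=x^2q_1',\qquad(xf)'=xq_2'-q_2 .
\end{equation}

\emph{Step 2: a local estimate.} Let $I_0$ be an interval of length $\tau$ whose concentric double $I_1$ lies in $I$. Put
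\[
r=\tau^{2/3},\qquad D=\|y\|_{L^\infty(I;H^1)},\qquad B=\tau^{1/6}D+\tau^{1/3}\|F\|_{L^2(I_1;L^2)} .
\]
Take a real cut-off $\chi(t)$ supported in $I_1$, equal to $1$ on $I_0$, with $|\dot\chi|\le C/\tau$. Let $Y(\omega,x)$ and $H(\omega,x)$ be the Fourier transforms in $t$ of $\chi q$ and $\chi G+i\dot\chi q$. Then $Y''-\omega Y=H$. Put $k=|\omega|^{1/2}$ and
\[
A(\omega)=r^{-1/2}\|Y'\|_{L^2(0,2r)}+r^{1/2}\|H\|_{L^2(0,2r)} .
\]
Plancherel's theorem and $|q|\le CD$ give
\[
\|A\|_{L^2(\R)}\le C\big(r^{-1/2}\tau^{1/2}D+r\tau^{-1/2}D+r^{1/2}\|F\|_{L^2(I_1;L^2)}\big)\le CB .
\]
We claim that
\begin{equation}\label{ode}
\sup_{0<x<r}|Y'(\omega,x)|\le C\big(A(\omega)+A(-\omega)\big).
\end{equation}

Suppose first that $kr\le1$ or $\omega<0$. Subtract from $Y$ the solution with zero Cauchy data at $x=0$, whose derivative is bounded by $C\|H\|_{L^1(0,2r)}\le CA(\omega)$. The remainder $Y_0$ solves the homogeneous equation, so $\sup|Y_0'|\le Cr^{-1/2}\|Y_0'\|_{L^2(0,2r)}$ uniformly in $k$. This proves \eqref{ode}. If $\omega<0$ and $kr>1$, then $Y_0$ is a combination of $\cos kx$ and $\sin kx$, and we also get $k|Y(\omega,0)|\le CA(\omega)$.

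Suppose now that $\omega>0$ and $kr>1$. Since $q(t,0)$ is real,
\[
k|Y(\omega,0)|=k|Y(-\omega,0)|\le CA(-\omega).
\]
Subtract $Y_1=-(2k)^{-1}\int_0^{2r}e^{-k|x-x'|}H\,dx'$, for which $|Y_1'|+k|Y_1|\le CA(\omega)$. The remainder is $c_1e^{-kx}+c_2\sinh kx$, with $k|c_1|\le C(A(\omega)+A(-\omega))$. On $(0,r)$ the increasing function $|c_2|k\cosh kx$ is bounded by its quadratic mean over $(r,2r)$. This proves \eqref{ode}.

By \eqref{ode}, $\|q'(\cdot,x)\|_{L^2(I_0)}\le CB$ for almost all $x<r$. By \eqref{inv} and Minkowski's inequality the same bound holds for $|y|_1$. Splitting the integral at $x=r$ we obtain
\[
\int_{I_0}\|y\|_+^2\,dt\le C\big(r^{1/2}B^2+r^{-1/2}\tau D^2\big)\le CB^2 .
\]

To estimate $\kappa$, take a real $\zeta\in C_0^\infty(0,1)$ with $\int U\zeta=1$, and put $\zeta_\delta=\zeta(\cdot/\delta)$ for $\delta<r$. The real part of \eqref{lin} gives
\[
\kappa+\frac d{dt}\int f\zeta_\delta=-\int\big(aL_+\zeta_\delta+\zeta_\delta\Re F\big).
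\]
Since $|L_+\zeta_\delta|\le C\delta^{-2}$, the right side is bounded by $CB$ in $L^2(I_0)$. As $\delta\to0$, $\int f\zeta_\delta\to0$ uniformly in $t$. Hence $\|\kappa\|_{L^2(I_0)}\le CB$.

\emph{Step 3.} Cover $I$ by intervals $I_0$ whose lengths decrease geometrically towards the endpoints and whose doubles lie in $I$ and have bounded overlap. Summing the squares of the local estimates gives the result.
\end{proof}

\begin{lemma}\label{energy}
Let the hypotheses of lemma \ref{smooth} hold on all edges, with the same $\kappa$. Put $\mu(t)=\int U\Re y$, and assume that $\dot\mu$ and $\|F\|_-$ belong to $L^2(I)$. Then for almost all $t_1<t_2$ in $I$
\begin{align*}
Q(y(t_2))-Q(y(t_1))&\le C\int_{t_1}^{t_2}Z\,\big(|\dot\mu|+\|F\|_-\big)dt,\\
\|y(t_2)\|^2-\|y(t_1)\|^2&\le C\int_{t_1}^{t_2}Z\,\big(\|y\|_{H^1}+\|F\|\big)dt .
\end{align*}
\end{lemma}

\begin{proof}
The second inequality follows from $\frac12\frac d{dt}\|y\|^2=\Im\int\bar y(2U^2\Re y+\kappa U+F)$.

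For the first, mollify \eqref{lin} in time, keeping the notation. Then $\partial_ty\in H^1_0$ and
\[
\tfrac12\frac d{dt}Q(y)=\langle i\partial_ty-\kappa U-F,\partial_ty\rangle=-\kappa\dot\mu-\langle F,\partial_ty\rangle .
\]
Let $\chi_\delta(x)$ vanish for $x<\delta$ and equal $1$ for $x>2\delta$, with $|\chi_\delta'|\le C/\delta$. Then $\chi_\delta F\in H^1_0$, and the equation gives
\[
|\langle\chi_\delta F,\partial_ty\rangle|=|\langle\chi_\delta F,i\LL y+i\kappa U\rangle|\le C\int|F|_1|y|_1+|\kappa|\int U|F|\le CZ\|F\|_- .
\]
Let $\delta\to0$ and integrate in time. Since $Z$, $\dot\mu$ and $\|F\|_-$ are in $L^2(I)$, the mollification can then be removed.
\end{proof}

\begin{lemma}\label{phase}
For every solution of the limit problem $\theta\in H^1_{\rm loc}$, and
\begin{equation}\label{eta}
i\partial_t\eta=\LL\eta+\dot\theta U+\dot\theta\eta+N(\eta),\qquad N(\eta)=U|\eta|^2+2U\eta\Re\eta+|\eta|^2\eta .
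\end{equation}
\end{lemma}

\begin{proof}
We work on one edge and on a bounded time interval. The function $w=\psi/U$ satisfies
\[
i\partial_tw=-w''+\frac2xw'+U^2(|w|^2-1)w,\qquad|w'|\le Cx|\eta|_1 .
\]
Hence $|w-e^{i\theta}|\le\int_0^x|w'|\le Cx^{3/2}$.

Since $\dot\theta\eta$ is not yet defined, we gauge away a local average of the phase instead of $\theta$. Take $0\le\zeta\in C_0^\infty(\frac12,1)$ with integral $1$, and put $W(t,x)=\int\zeta(\sigma)w(t,\sigma x)d\sigma$. Integrating by parts in $\sigma$, and using the equation for $\partial_tW$, we find
\[
|W-e^{i\theta}|\le Cx^{3/2},\qquad|W'|\le Cx^{1/2},\qquad|W''|+|\partial_tW|\le Cx^{-1/2}.
\]
On a small interval $(0,x_0)$ define
\[
\xi=w/W-1=O(x^{3/2}),\qquad z=\xi+\log W,
\]
with the branch of $\log W$ close to $i\theta$. Then $z'=(w'-\xi W')/W$, and similarly for $\partial_tz$. Therefore
\begin{multline*}
U^{-1}(i\partial_t-\LL)(Uz)=U^2\big((|w|^2-1)(1+\xi)-2\Re z\big)\\
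-i\xi\frac{\partial_tW}W-\frac{w'W'}{W^2}-\Big(\xi\frac{W'}W\Big)'+\frac2x\,\xi\frac{W'}W .
\end{multline*}
We have $\Re z=\log|w|+O(x^3)$, so the bracket in the first line is $O(x^3)$. Together with the bounds on $W$ this gives $|(i\partial_t-\LL)(Uz)|\le C(1+|\eta|_1)$, which is bounded in $L^2(0,x_0)$.

Let $\chi$ be a cut-off supported in $[0,x_0)$ and equal to $1$ near $0$, and put $y=\chi Uz-i\theta U$. Since $z(t,0)=i\theta$ and $z'/x$ is bounded in $L^2(0,x_0)$, Hardy's inequality shows that $y$ is bounded in $H^1_0$. As $\LL(iU)=0$, the function $y$ solves \eqref{lin} with $\kappa=\dot\theta$ and $F=(i\partial_t-\LL)(\chi Uz)\in L^\infty L^2$. Lemma \ref{smooth} gives $\dot\theta\in L^2_{\rm loc}$. Now \eqref{eta} follows from \eqref{limit} by the product rule.
\end{proof}

\begin{lemma}\label{lip}
For every $R$ there are $T\in(0,1]$ and $C_R$ with the following property. Let $\psi_1,\psi_2$ be solutions of the limit problem on a time interval on which $\|\eta_j\|_{H^1}\le R$. Put $y=\eta_1-\eta_2$ and $\kappa=\dot\theta_1-\dot\theta_2$. Then for almost every $t_0$ such that $I=(t_0,t_0+T)$ lies in that interval,
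\[
\sup_I\|y\|_{H^1}+\|Z\|_{L^2(I)}\le C_R\|y(t_0)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
For $\eta,y\in H^1_0$ the Cauchy--Schwarz inequality gives $\varpi^2|\eta|/x\le C\|\eta\|_{H^1}$ and $\varpi|y|/x\le C\|y\|_+$. Since $|U\eta y|_1\le C(|\eta|_1|y|+|\eta||y'|)/x$, it follows that
\[
\|U\eta y\|_-\le C\|\eta\|_{H^1}\|y\|_+,\qquad\|U\eta y\|\le C\|\eta\|_{H^1}\|y\|_{H^1}.
\]
Complex conjugations do not affect these bounds, and $H^1_0$ is an algebra. Hence
\begin{equation}\label{N}
\begin{aligned}
\|N(\eta_1)-N(\eta_2)\|_-&\le C(R+R^2)\|y\|_+,\\
\|N(\eta_1)-N(\eta_2)\|&\le C(R+R^2)\|y\|_{H^1}.
\end{aligned}
\end{equation}

Apply lemma \ref{smooth} to \eqref{eta}. For small $T$ the term $\dot\theta_j\eta_j$ is absorbed on the left, and $\|\dot\theta_j\|_{L^2(I)}\le C_R$. The difference $y$ solves \eqref{lin} with
\[
F=\dot\theta_1y+\kappa\eta_2+N(\eta_1)-N(\eta_2).
\]
Let $D=\sup_I\|y\|_{H^1}$. By weak continuity this is also the essential supremum. We have $\|F\|_{L^2(I;L^2)}\le C_R(D+\|\kappa\|_{L^2(I)})$, so for small $T$ lemma \ref{smooth} gives
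\begin{equation}\label{Z}
\|Z\|_{L^2(I)}\le C_RT^{1/6}D .
\end{equation}

We now use the balance of currents. Since $M=2\int U\Re\eta+\|\eta\|^2$ is constant, \eqref{eta} gives for each solution
\begin{equation}\label{mu}
\frac d{dt}\int U\Re\eta=-\frac12\frac d{dt}\|\eta\|^2=\int\Im\eta\,\big(2U^2\Re\eta+\dot\theta U+U|\eta|^2\big).
\end{equation}
By \eqref{N} and \eqref{mu},
\[
|\dot\mu|+\|F\|_-\le C_R\big((1+|\dot\theta_1|)D+Z\big),
\]
and the norm of the right side in $L^2(I)$ is at most $C_RD$. Lemma \ref{energy} and \eqref{Z} now give $D^2\le C\|y(t_0)\|_{H^1}^2+C_RT^{1/6}D^2$ for almost every $t_0$. It remains to take $T$ small.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\emph{Uniqueness.} Let $\psi_1(0)=\psi_2(0)$. Replacing $\psi_2$ by $\psi_1$ for $t\le0$ gives again a solution, and then $y=0$ and $\kappa=0$ for $t<0$. Repeated use of lemma \ref{lip}, starting from a negative time, gives $\psi_1=\psi_2$ for $t\ge0$. Negative times follow from the symmetry $\psi(t)\mapsto\overline{\psi(-t)}$.

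\emph{Existence and regularity.} Binding junctions exist for every $n$, by example \ref{star} below. Apply lemma \ref{compact} to one of them with $v_\ve^0=J\eta_0$. This gives a global solution. By lemma \ref{static},
\[
E(\psi(t))\le\liminf E_\ve(\psi_\ve(t))\le\lim E_\ve(\psi_\ve(0))=E(\psi_0).
\]
Starting from $\psi(t)$ and using uniqueness we get the opposite inequality, so $E$ is conserved.

Both terms of $E$ are weakly lower semicontinuous, so $h(\eta(t))$ is continuous in $t$. The conservation of $M$ shows that $\|\eta(t)\|$ is continuous. Hence $\eta\in C(\R;H^1_0)$. As in lemma \ref{coer}, $\|\eta\|_{H^1}^2\le C(E+|M|)$. By continuity lemma \ref{lip} holds for every $t_0$, and iterating it gives the Lipschitz dependence. This proves 1).

\emph{Convergence.} By uniqueness the conclusion of lemma \ref{compact} holds for the whole family, which proves 2). Under the hypothesis of 3), lemma \ref{static} gives the convergence of $E_\ve$ and $M_\ve$ at $t=0$. For $t_\ve\to t$ we therefore have
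\[
\limsup E_\ve(\psi_\ve(t_\ve))\le E(\psi(t)),\qquad M_\ve(\psi_\ve(t_\ve))\to M(\psi(t)).
\]
The last assertion of lemma \ref{static} gives $\|v_\ve(t_\ve)-J\eta(t)\|_\ve\to0$. Since $\eta$ is continuous, the convergence is locally uniform in $t$.
\end{proof}

\section{Properties of the limit dynamics}\label{s4}

The limit problem is invariant under the scaling $\psi\mapsto\ell\psi(\ell^2t,\ell x)$. It has the standing waves $\sqrt2\,\ell e^{i\ell^2t}/\sinh\ell x$, which belong to $\XX$ and have $M=-2n\ell$. To measure the coupling we compute how small waves are scattered.

It costs nothing to do this on a background of density $m\ge0$ at infinity. Let $b=\sqrt{m/2}$ and $c(x)=b\coth bx$, with $c=1/x$ if $m=0$, and put $U_m=\sqrt2\,c$. Then $e^{-imt}U_m$ satisfies the differential equation in \eqref{limit} and the conditions \eqref{vertex}. For $\psi=e^{-imt}(U_m+a+if)$ the linearized equations are
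\begin{equation}\label{bog}
\partial_ta=(-\partial_x^2+U_m^2-m)f,\qquad\partial_tf=-(-\partial_x^2+3U_m^2-m)a .
\end{equation}
The linearized vertex conditions are
\begin{equation}\label{bogv}
a_j=O(x),\qquad f_j=\vartheta U_m+\gamma_jx^2+O(x^3),\qquad\sum_j\gamma_j=0,
\end{equation}
with $\vartheta$ independent of $j$. Let $\Pi$ be the orthogonal projection of $\mathbb C^n$ onto the constant vectors.

\begin{proposition}\label{scat}
Let $k>0$, $p=\sqrt{k^2+2m}$ and $A\in\mathbb C^n$. The problem \eqref{bog}, \eqref{bogv} has exactly one complex solution with time dependence $e^{-ikpt}$ that is bounded at infinity and has incoming part $Ae^{-ikx}$ in $f$. The outgoing part of $f$ is $SAe^{ikx}$, where
\[
S=\frac{k+2ib}{k-2ib}\Big(-\Pi+\frac{ip+k}{ip-k}(1-\Pi)\Big),\qquad|S_{jl}|^2=\frac2{n^2}\,\frac{k^2+2m}{k^2+m}\quad(j\ne l).
\]
In particular $S=-\Pi-i(1-\Pi)$ for $m=0$ and all $k$. For $m>0$ and $k\to0$, $S$ tends to the Kirchhoff matrix $2\Pi-1$.
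\end{proposition}

\begin{proof}
Using $c'=b^2-c^2$ one checks that
\begin{equation}\label{darb}
a=(\alpha'-2c\alpha)',\qquad f=\beta''-2c\beta'
\end{equation}
solve \eqref{bog} whenever $\partial_t\alpha=-\beta''$ and $\partial_t\beta=\alpha''-2m\alpha$. At frequency $\omega=kp$ the latter system means that $\alpha=\beta''/(i\omega)$ and that $\beta$ is a combination of $e^{\pm ikx}$ and $e^{\pm px}$. The behaviour at infinity shows that the map \eqref{darb} is injective on this four dimensional space, so it gives all solutions. Boundedness leaves
\[
\beta=\tilde Ae^{-ikx}+\tilde Be^{ikx}+\tilde Ce^{-px}.
\]

Expanding \eqref{darb} at $x=0$, we find that $a=O(x)$ exactly when $\beta''(0)=0$. In that case $\vartheta=-\sqrt2\,\beta_j'(0)$ and $\gamma_j=\beta_j''''(0)/6=\omega^2\beta_j(0)/6$. So \eqref{bogv} reads
\[
p^2\tilde C=k^2(\tilde A+\tilde B),\qquad\Pi\beta(0)=0,\qquad(1-\Pi)\beta'(0)=0 .
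\]
On the range of $\Pi$ this gives $\tilde B=-\tilde A$. On its complement it gives $\tilde B=\frac{ip+k}{ip-k}\tilde A$. Finally, at infinity \eqref{darb} multiplies $e^{\pm ikx}$ by $-k(k\pm2ib)$.
\end{proof}

For $m>0$ the background lies outside $\XX$, so in that case proposition \ref{scat} is a statement about the limit equation only. For $m=0$ it describes the true dynamics in the waveguide, as we now show.

Take $m=0$. Form a wave packet by integrating the solutions of proposition \ref{scat} with incoming amplitude on the first edge against a nonzero function in $C_0^\infty(0,\infty)$ of the variable $k$. Take the real parts of $a$, $f$ and $\vartheta$, and put $y=a+if-i\vartheta U\in H^1_0$.

\begin{proposition}\label{packet}
The fraction of $Q(y(t))$ carried by the first edge tends to $1$ as $t\to-\infty$. The fraction carried by each other edge tends to $2/n^2$ as $t\to+\infty$. If $e^{i\theta^\delta}(U+\eta^\delta)$ solves the limit problem with initial datum $U+\delta y(0)$, then $Q(\delta^{-1}\eta^\delta(t)-y(t))=O(\delta)$ as $\delta\to0^+$, locally uniformly in $t$.
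\end{proposition}

\begin{proof}
From \eqref{darb}, $a'+2a/x=\alpha'''$ and $f'+f/x=\beta'''-\beta''/x$. Since $\beta''(0)=0$, the contribution of an edge to $Q(y)$ is $\int|(\alpha+i\beta)'''|^2$. The function $\alpha+i\beta$ is a sum of free incoming and outgoing wave packets and of an evanescent term, which tends to zero as $t\to\pm\infty$. The first two assertions follow from the free asymptotics and Plancherel's theorem.

The function $y$ solves \eqref{lin} with $\kappa=\dot\vartheta$ and $F=0$, and $\int U\Re y$ is constant because $\sum\gamma_j=0$. Apply lemma \ref{lip} with $\psi_2=U$. On bounded time intervals it gives $\|\eta^\delta\|_{H^1}=O(\delta)$, and $|\dot\theta^\delta|+\|\eta^\delta\|_+=O(\delta)$ in $L^2_t$.

Now $\eta^\delta-\delta y$ solves \eqref{lin} with $F=\dot\theta^\delta\eta^\delta+N(\eta^\delta)$, and it vanishes at $t=0$. For this solution $Z=O(\delta)$ in $L^2_t$. By \eqref{N} and \eqref{mu}, $\|F\|_-+|\dot\mu|=O(\delta^2)$ in $L^2_t$. Lemma \ref{energy} and time reversal give $Q(\eta^\delta-\delta y)=O(\delta^3)$.
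\end{proof}

Together with theorem \ref{main}, this shows that every binding junction sends the fraction $2/n^2$ of the energy of a weak wave packet into each of the other leads. The limits are taken in the order $\ve\to0$, $\delta\to0$, $t\to\infty$.

\section{Examples}\label{s5}

A junction is binding as soon as one function $v\in C_0^\infty(\Omega)$ has $\int|\nabla v|^2-\lambda|v|^2<0$. The property therefore survives every change of the core that keeps the support of $v$ inside the junction. In particular it survives all enlargements and all sufficiently small deformations.

\begin{example}[Bent strips]
Let $\Omega$ be a planar strip of constant width around a smooth curve whose curvature $\gamma$ has compact support and does not vanish identically. Assume that the strip does not overlap itself. Then $\Omega$ is binding \cite{GJ,DE}. The sets $\Omega_\ve$ are the strips of \cite{ACF}, with curvature $\ve^{-1}\gamma(\cdot/\ve)$ and width proportional to $\ve$. In the linear problem the edges decouple unless the curve is resonant. With the condensate all these curves give the same limit, and weak waves are transmitted with probability exactly $1/2$, whatever the bending angle and the wavelength.
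\end{example}

\begin{example}[Neighbourhoods of stars]\label{star}
Let $\Gamma$ be a union of $n\ge2$ rays in the plane with a common origin, not forming a single straight line, and let $\Omega=\{\operatorname{dist}(\cdot,\Gamma)<1\}$. Here $\lambda=\pi^2/4$ and $\phi(s)=\cos(\pi s/2)$. Choose two rays that form a broken line $\Gamma_0$ with bending angle $\alpha\in(0,\pi)$. Take as test function $\phi(\operatorname{dist}(\cdot,\Gamma_0))$, extended by zero where the distance exceeds $1$ and cut off along the two rays on a scale $R$.

On a large piece of $\Gamma_0$, the level set at distance $s$ has length $\mathrm{const}+s(\alpha-2\tan\frac\alpha2)$. Moreover
\[
\int_0^1(\phi'^2-\lambda\phi^2)\,ds=0,\qquad\int_0^1s(\phi'^2-\lambda\phi^2)\,ds=\tfrac12 .
\]
By the coarea formula the quadratic form equals $\frac\alpha2-\tan\frac\alpha2+O(1/R)$, which is negative for large $R$. So $\Omega$ is binding, and theorem \ref{main} applies to the $\ve$-neighbourhood of $\Gamma$, with a limit that does not depend on the angles.
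\end{example}

We have treated a single junction and states of finite mass. It remains open to extend the convergence to networks with several vertices, where the uniqueness argument must handle several phases at once, and to backgrounds of positive density.

\end{document}
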